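\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rJ}{\operatorname{Rank}_{J}}
\newcommand{\rB}{\operatorname{Rank}_{BN}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Turnpike property and representation cost]{The turnpike property and the large-depth behavior of the representation cost for ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least squared norm of the parameters with which a ReLU network of depth $L$ computes a given piecewise linear map, seen as the value function of a control problem with horizon $L$. As $L\to\infty$, the cost per layer is known to lie between the Jacobian rank $r$ of the map and its bottleneck rank, which can be as large as $2r+1$. We prove that it never exceeds $r+1$. The bound is sharp: the limit equals $r+1$ for the identity of every closed $r$-manifold, whatever its embedding dimension. The proof replaces the steady arc of the turnpike strategy by a periodic one. As a by-product, we show that the proposed expansion of the cost in powers of $1/L$ fails at its first correction: for the M\"obius band, the leading term is $2L$ and the remainder is at least $(1-o(1))\log L$.
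\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and setting}

Among the networks that compute the same map, training with weight decay prefers those of smallest norm. Finding out which maps are cheap for very deep networks is a long-horizon control problem. The layers are the time steps, the weights are the controls, and the state is the hidden representation of the whole input set.

For linear-quadratic problems, Esteve, Kouhkouh, Pighin and Zuazua \cite{EKPZ} showed that the value function with horizon $T$ behaves as $W(x)+V_sT+\lambda$, where $V_s$ is the value of the steady problem. They obtain the growth rate from two bounds. One comes from a trajectory that reaches the steady optimum and stays there, and the other from rewriting the running cost so that its linear part telescopes. We follow this plan for deep networks. Here the steady regime can be almost twice as expensive as the optimal one, and the main task is to find what replaces it.

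Fix $a\in(-1,1)$ and let $\sigma(t)=t$ for $t\ge0$ and $\sigma(t)=at$ for $t<0$. The case $a=0$ is the ReLU. A \emph{network} of depth $L$ is a family $\theta=(W_l,b_l)_{l=1}^L$ of matrices and vectors, of arbitrary finite sizes. It computes the map $F_\theta(x)=z_L$, where
\begin{equation}\label{eq:dyn}
z_1=W_1x+b_1,\qquad z_l=W_l\,\sigma(z_{l-1})+b_l,\quad l=2,\dots,L,
\end{equation}
and $\sigma$ acts on each coordinate. Its cost is
\[
J(\theta):=\sum_{l=1}^L\big(\|W_l\|_F^2+|b_l|^2\big).
\]
We call $\sum_l\|W_l\|_F^2$ the \emph{weight cost} of $\theta$.

A map is \emph{PL} if it is continuous and piecewise affine with finitely many pieces. Throughout, $f:\R^d\to\R^{d'}$ is PL, and $\Omega\subset\R^d$ is nonempty and is either a bounded open set or a compact polyhedron. The value function is the \emph{representation cost}
\[
R(f;\Omega,L):=\inf\{J(\theta):\ \theta\text{ has depth }L,\ F_\theta=f\text{ on }\Omega\}.
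\]
We denote by $\underline R(f;\Omega)$ and $\overline R(f;\Omega)$ the lower and upper limits of $R(f;\Omega,L)/L$ as $L\to\infty$, and by $R^{(0)}(f;\Omega)$ their common value when they agree.

Jacot \cite{J1} introduced two ranks. The \emph{Jacobian rank} $\rJ(f;\Omega)$ is the largest $r$ such that $\Omega$ contains an $r$-simplex on which $f$ is affine and injective. For open $\Omega$, this is the largest rank of $Df$ in $\Omega$. For both kinds of domain, $f(\Omega)$ is contained in a compact polyhedron of dimension $\rJ(f;\Omega)$. The \emph{bottleneck rank} $\rB(f;\Omega)$ is the least $k$ such that $f=g\circ h$ on $\Omega$, with PL maps $h:\R^d\to\R^k$ and $g:\R^k\to\R^{d'}$. He proved that
\begin{equation}\label{eq:sandwich}
\rJ(f;\Omega)\le\underline R(f;\Omega)\le\overline R(f;\Omega)\le\rB(f;\Omega),
\end{equation}
and conjectured that the cost per layer tends to the upper bound. By general position $\rB\le2\rJ+1$, and equality occurs. Thus \eqref{eq:sandwich} leaves the rank that deep networks penalize undetermined by a factor of two. In \cite{J2} he also proposed the expansion
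\begin{equation}\label{eq:expansion}
R(f;\Omega,L)=L\,R^{(0)}(f;\Omega)+R^{(1)}(f;\Omega)+\frac1L R^{(2)}(f;\Omega)+O(L^{-2}),
\end{equation}
whose first two terms are the counterpart of the decomposition in \cite{EKPZ}.

\subsection{The steady problem}

A \emph{steady state} for $f$ on $\Omega$ is a triple $(W,b,h)$, with $h$ a PL map, such that
\[
\sigma(Wh(x)+b)=h(x)\quad\text{and}\quad f(x)=g(h(x))\qquad\text{for all }x\in\Omega,
\]
for some PL map $g$. Let $V_s(f;\Omega)$ be the infimum of $\|W\|_F^2+|b|^2$ over the steady states.

\begin{proposition}\label{prop:steady}
$V_s(f;\Omega)=\rB(f;\Omega)$.
\end{proposition}

Hence the upper bound in \eqref{eq:sandwich} is the best one that a steady regime can give. The question is how much is gained by letting the representation move.

\subsection{Main results}

The answer is that the whole gap in \eqref{eq:sandwich} is gained, up to one unit.

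\begin{theorem}\label{th:main}
For every PL map $f$ and every $\Omega$ as above,
\[
\rJ(f;\Omega)\le\underline R(f;\Omega)\le\overline R(f;\Omega)\le\rJ(f;\Omega)+1.
\]
\end{theorem}

Our second result gives exact values, and shows that both bounds are attained when the two ranks differ. Let $s_1(W)\ge s_2(W)\ge\dots$ be the singular values of $W$, completed by zeros, and set
\[
d_k(W)^2:=\sum_{i\le k}(s_i(W)-1)^2+\sum_{i>k}s_i(W)^2 .
\]
We say that $f$ \emph{retracts $\Omega$ onto} a compact polyhedron $K\subset\Omega$ if $f(\Omega)=K$ and $f$ is the identity on $K$. One may take $\Omega=K$, which is the case of an autoencoder, or a small open neighborhood of $K$. For such maps, $\rB(f;\Omega)$ is the least $k$ such that $K$ has a PL embedding in $\R^k$.

\begin{theorem}\label{th:exact}
Assume that $f$ retracts $\Omega$ onto a compact polyhedron $K$ of dimension $r\ge1$.
\begin{enumerate}[label=(\roman*)]
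\item If $H^r(K;\Z)\neq0$, then $R^{(0)}(f;\Omega)=r+1$. Moreover, there is a constant $C=C(K)$ such that every network of depth $L$ that computes $f$ on $\Omega$ satisfies
\begin{equation}\label{eq:turnpike}
\sum_{l=1}^L\big(d_{r+1}(W_l)^2+|b_l|^2\big)\le J(\theta)-(r+1)L+C.
\end{equation}
\item If $K$ is a connected surface with nonempty boundary, then $R^{(0)}(f;\Omega)=2$. If, in addition, $K$ is not orientable, then
\begin{equation}\label{eq:log}
R(f;\Omega,L)\ge 2L+\log L-\log(4\log L)\qquad\text{for all }L\ge9 .
\end{equation}
In particular, \eqref{eq:expansion} does not hold with a finite $R^{(1)}$.
\end{enumerate}
\end{theorem}

The hypothesis in (i) holds for every closed manifold, orientable or not, and for every graph with a cycle. The table lists some cases. Its last line uses the van Kampen--Flores theorem \cite[Section 5.1]{Mat}: the $r$-skeleton of the $(2r+2)$-simplex does not embed in $\R^{2r}$.
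\[
\begin{array}{l|ccc}
K&\rJ&R^{(0)}&\rB\\ \hline
\text{nonplanar graph}&1&2&3\\
\text{M\"obius band}&2&2&3\\
\text{Klein bottle}&2&3&4\\
r\text{-skeleton of the }(2r+2)\text{-simplex}&r&r+1&2r+1
\end{array}
\]
So the conjectured value $\rB$ is in general too large, by a factor that can approach two.

\begin{remark}
The networks that we construct have the three arcs of a turnpike strategy.
\begin{enumerate}
\item[1.] The entry arc computes $f$ and describes the result by a point of $\R^r$, together with a label saying on which sheet above this point it lies.
\item[2.] The middle arc is periodic. It carries the point in $r$ neurons and the label in one more neuron. This would be impossible where the sheets cross, so they are pinched together along a wall. There the label passes through neurons with very small weights, and is strongly damped. The wall moves from one phase to the next. Each point is rarely on a wall, so a slight amplification during the other phases makes up for the damping.
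\item[3.] The exit arc reads the point and the label.
\end{enumerate}
Inequality \eqref{eq:turnpike} is a turnpike property for the controls. If $J(\theta)=R(f;\Omega,L)+o(L)$, then all but $o(L)$ of the matrices $W_l$ are close to partial isometries of rank $r+1$. Nevertheless, each of them has rank at least $\rB(f;\Omega)$, because $f$ factors through its range.
\end{remark}

\subsection{Related literature}

The use of a storage function to bound a long-run cost goes back to Willems \cite{Wil}. Its relation with optimal operation at a steady state is studied in \cite{AAR}, and optimal periodic operation in \cite{MG}. Turnpike properties for residual networks and neural ODEs can be found in \cite{EGPZ,FHS,GZ}. Those works concern the training error on finitely many samples, whereas we represent a map exactly on a continuum.

Our walls use a classical device of Kolmogorov \cite{Kol} and Ostrand \cite{Ost}: one takes many decompositions of a space, shifted so that each point lies on the boundaries of only a few of them. Here the decompositions are used one after another in time. The proof of Proposition \ref{prop:steady} is a determining modes argument, in the spirit of \cite{FP}.

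\subsection{Known results on the representation cost at large depth}

For linear networks the cost is a Schatten quasi-norm, and the cost per layer tends to the rank \cite{DKS}. For ReLU networks, a bias towards weight matrices of low rank was shown in \cite{TVS}. The closest works to ours are \cite{J1,J2}. Besides \eqref{eq:sandwich}, they show that $R(f;\Omega,L)-kL$ is bounded when both ranks equal $k$, and that most weight matrices are then close to partial isometries of rank $k$. Lemma \ref{lem:diss} below is a form of the inequality behind this last result.

Versions of the theory exist for convolutional networks \cite{WJ} and residual networks \cite{BA,JK}. Ongie and Parhi \cite{OP} recently extended the lower bound in \eqref{eq:sandwich} to Lipschitz maps. To our knowledge, no upper bound better than \eqref{eq:sandwich} has appeared in the literature.

In \textbf{subsection \ref{ss:lower}} we derive the lower bounds from a dissipation inequality. \textbf{Subsection \ref{ss:periodic}} builds the periodic arc from a family of cuts. The cuts are constructed in \textbf{subsections \ref{ss:main} and \ref{ss:exact}}, where the two theorems are proved. \textbf{Section \ref{sec:open}} lists what remains open, and \textbf{Appendix \ref{app}} contains the proof of Proposition \ref{prop:steady}.

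\section{Periodic regimes and proof of Theorems \ref{th:main} and \ref{th:exact}}

We use two standard facts. First, every PL map between Euclidean spaces is computed by some network. For the ReLU this is \cite[Theorem 2.1]{ABMM}, and the general case follows from the identity $(1-a^2)\max(t,0)=\sigma(t)+a\sigma(-t)$. Second, a PL map on a compact polyhedron extends to a PL map on the ambient space and, if it is injective, its inverse is PL on the image \cite{RS}.

\subsection{A dissipation inequality and its first consequences}\label{ss:lower}

Let $v_k(W):=s_1(W)\cdots s_k(W)$, which is the largest factor by which $W$ multiplies $k$-dimensional volumes. Any compact polyhedron in $\R^d$ can be triangulated so that, on each simplex, each coordinate of each $z_l$ is affine and is either nonnegative or nonpositive. We call such a triangulation \emph{adapted} to $\theta$. On each of its simplices, $F_\theta$ agrees with an affine map whose linear part is
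\[
W_LD_{L-1}W_{L-1}\cdots D_1W_1,
\]
where the $D_l$ are diagonal with entries in $\{1,a\}$. Hence $F_\theta$ multiplies $k$-dimensional volumes by at most $\prod_l v_k(W_l)$.

\begin{lemma}\label{lem:diss}
If $\prod_lv_k(W_l)>0$, then
\begin{equation}\label{eq:diss}
J(\theta)\ge kL+2\log\prod_{l=1}^Lv_k(W_l)+\sum_{l=1}^L\big(d_k(W_l)^2+|b_l|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ we have $s^2=1+2(s-1)+(s-1)^2\ge1+2\log s+(s-1)^2$. Apply this to the first $k$ singular values of each $W_l$, and sum.
\end{proof}

The logarithm of a transported volume thus plays the role that the adjoint term has in \cite{EKPZ}.

\begin{proposition}\label{prop:lower}
We have $\underline R(f;\Omega)\ge\rJ(f;\Omega)$. Moreover, let $K\subset\R^d$ be a compact polyhedron of dimension $r\ge1$ with $H^r(K;\Z)\ne0$. Then there is $C=C(K)$ such that \eqref{eq:turnpike} holds whenever $F_\theta$ is the identity on $K$.
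\end{proposition}

\begin{proof}
Let $k=\rJ(f;\Omega)\geq 1$, the case $k=0$ being trivial. Fix a $k$-simplex in $\Omega$ on which $f$ is affine and injective. It multiplies volumes by some $c>0$ there, so $\prod_lv_k(W_l)\ge c$ whenever $F_\theta=f$ on $\Omega$. Lemma \ref{lem:diss} gives the first claim.

For the second one, we use Hopf's theorem: for a polyhedron of dimension $r$, the homotopy classes of maps into the $r$-sphere are in bijection with $H^r(K;\Z)$ \cite[Chapter 8]{Spa}. Let $Q=[-1,1]^{r+1}$. There is then a PL map $\varphi:K\to\partial Q$ that is not null-homotopic. Extend it to a PL map $\varphi:\R^d\to\R^{r+1}$, with Lipschitz constant $\kappa$.

The set $K'=\{\tau x:\tau\in[0,1],\,x\in K\}$ is a compact polyhedron of dimension at most $r+1$. If $F_\theta$ is the identity on $K$, then $(x,\tau)\mapsto\varphi(F_\theta(\tau x))$ is a homotopy from a constant to $\varphi|_K$. It meets every interior point of $Q$, since the complement of such a point retracts onto $\partial Q$. Therefore
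\[
2^{r+1}\le\operatorname{vol}_{r+1}\big(\varphi(F_\theta(K'))\big)\le\kappa^{r+1}\operatorname{vol}_{r+1}(K')\prod_lv_{r+1}(W_l).
\]
We conclude by Lemma \ref{lem:diss} with $k=r+1$.
\end{proof}

\subsection{The periodic arc}\label{ss:periodic}

Networks can be concatenated without changing their weight matrices. Indeed, suppose that $F_{\theta_1}$ maps a set $S$ into $[-\gamma,\gamma]^n$, and let $\mathbf 1=(1,\dots,1)$. Add $\gamma\mathbf 1$ to the last bias of $\theta_1$, and subtract $\gamma W\mathbf 1$ from the first bias of $\theta_2$, where $W$ is the first matrix of $\theta_2$. Since $\sigma$ is the identity on $[0,\infty)$, the layers of $\theta_1$ followed by those of $\theta_2$ now compute $F_{\theta_2}\circ F_{\theta_1}$ on $S$. Depths and weight costs add up.

The next lemma joins the three arcs, and shows that the biases of the middle arc can be neglected.

\begin{lemma}\label{lem:arcs}
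Let $\Theta$ be a network of depth $m$ and weight cost $w$ that computes the identity on a compact set $S$. If $f=g\circ h$ on $\Omega$, with $g,h$ PL and $h(\Omega)\subset S$, then $\overline R(f;\Omega)\le w/m$.
\end{lemma}

\begin{proof}
For $\eta>0$, let $\Theta_\eta$ be obtained by multiplying all the biases of $\Theta$ by $\eta$. By homogeneity, it computes $x\mapsto\eta F_\Theta(x/\eta)$, which is the identity on $\eta S$.

Fix networks for $\eta h$ and for $g(\cdot/\eta)$. For large $L$, insert between them as many copies of $\Theta_\eta$ as possible, and then fewer than $m$ layers with identity matrices, so that the depth is $L$. The concatenation computes $f$ on $\Omega$. The shifts between consecutive copies can be taken proportional to $\eta$. Hence each copy, except perhaps the first and the last, costs at most $w+C_1\eta^2$, with $C_1$ independent of $\eta$ and $L$. All the remaining layers together have a cost bounded independently of $L$. Thus $\overline R(f;\Omega)\le(w+C_1\eta^2)/m$, and we let $\eta\to0$.
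\end{proof}

Let $\mathcal K$ be a finite simplicial complex with vertex set $V$. We realize it in $\R^V$ by barycentric coordinates, and write $|\mathcal K|$ for this realization. Let $\mathcal B$ be a finite simplicial complex realized in $\R^\nu$, with vertex set $U$, and let $\pi:\mathcal K\to\mathcal B$ be a simplicial map. We also write $\pi$ for the induced map $|\mathcal K|\to\R^\nu$.

\begin{definition}\label{def:cut}
A set $Z\subset U$ is a \emph{cut} if there is $c\in\R^V$ such that the map $x\mapsto(\pi(x),\langle c,x\rangle)$ is injective on
\[
|\mathcal K|_Z:=\{x\in|\mathcal K|:\ x_v=0\text{ whenever }\pi(v)\in Z\}.
\]
\end{definition}

\begin{proposition}\label{prop:periodic}
Let $\varepsilon\in(0,1)$ and $r=\dim\mathcal K$. Assume that there are cuts $Z_1,\dots,Z_M$ such that each vertex of $\mathcal B$ belongs to at most $\varepsilon M$ of them. If $f(\Omega)$ is contained in a polyhedron PL homeomorphic to $|\mathcal K|$, then
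\begin{equation}\label{eq:rate}
\overline R(f;\Omega)\le\nu+\varepsilon^{-\varepsilon/(1-\varepsilon)}+(2r+2)\,\varepsilon .
\end{equation}
The right-hand side tends to $\nu+1$ as $\varepsilon\to0$.
\end{proposition}

\begin{proof}
Set $\delta=\varepsilon^{1/2}$ and $\mu=\varepsilon^{-\varepsilon/(2(1-\varepsilon))}$. Then
\begin{equation}\label{eq:balance}
\delta<1<\mu,\qquad \mu^{1-\varepsilon}\delta^{\varepsilon}=1 .
\end{equation}

\textit{Step 1} \ \textbf{Decoding maps.}
Consider the compact polyhedron
\[
\widehat{\mathcal K}=\{\tau x:\ \tau\in[0,1],\ x\in|\mathcal K|\},
\]
and the linear map $\bar\pi:\R^V\to\R^U$ given by $(\bar\pi\xi)_u=\sum_{\pi(v)=u}\xi_v$. Let $A$ be a matrix with $2r+2$ rows and columns indexed by $V$, such that any $2r+2$ or fewer columns are linearly independent. A Vandermonde matrix will do. It is injective on $\widehat{\mathcal K}$, because a difference of two points of $\widehat{\mathcal K}$ has at most $2r+2$ nonzero coordinates.

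Let $c^i$ be a vector associated with the cut $Z_i$. Let $P_i$ be the projection of $\R^V$ onto the coordinates $v$ with $\pi(v)\in Z_i$, and let $Q_i=I-P_i$. We claim that
\[
E_i\xi:=\big(\bar\pi\xi,\ \langle c^i,Q_i\xi\rangle,\ AP_i\xi\big)
\]
is injective on $\widehat{\mathcal K}$. The last component determines $P_i\xi$, since $P_i\xi\in\widehat{\mathcal K}$. The first one determines $\bar\pi Q_i\xi$, and hence the sum $\tau$ of the coordinates of $Q_i\xi$. If $\tau=0$, then $Q_i\xi=0$. Otherwise $x=Q_i\xi/\tau$ belongs to $|\mathcal K|_{Z_i}$, and both $\pi(x)$ and $\langle c^i,x\rangle$ are known. So $x$ is determined by Definition \ref{def:cut}, which proves the claim.

We can therefore fix PL maps $G_i$ and $\beta:\R^\nu\to\R^U$ such that
\begin{equation}\label{eq:decode}
G_i(E_i\xi)=\xi\quad\text{on }\widehat{\mathcal K},\qquad\beta(\pi(x))=\bar\pi x\quad\text{on }|\mathcal K| .
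\end{equation}
The map $\beta$ extends the barycentric coordinates of $\mathcal B$.

\textit{Step 2} \ \textbf{One phase.}
For $\rho\in(0,1]^U$ and $x\in|\mathcal K|$, define
\[
X_\rho(x):=(\pi(x),\,\rho\cdot x)\in\R^\nu\times\widehat{\mathcal K},\qquad(\rho\cdot x)_v:=\rho_{\pi(v)}x_v .
\]
Fix $i$ and an integer $n\geq 1$. Let $\rho'_u=\delta^n\rho_u$ for $u\in Z_i$ and $\rho'_u=\mu^n\rho_u$ for $u\notin Z_i$, and assume that $\rho'\in(0,1]^U$. We send $X_\rho(x)$ to $X_{\rho'}(x)$, for all $x\in|\mathcal K|$, by concatenating three networks.
\begin{enumerate}[label=(\alph*)]
\item One layer computes the linear map
\[
(y,\xi)\mapsto\big(y,\langle c^i,Q_i\xi\rangle,AP_i\xi\big)\in\R^\nu\times\R\times\R^{2r+2}.
\]
\item Then come $n$ layers, each with the matrix $\diag(I_\nu,\mu,\delta I_{2r+2})$. With $\xi'=\rho'\cdot x$, their output is
\[
(y,p,q)=\big(\pi(x),\langle c^i,Q_i\xi'\rangle,AP_i\xi'\big).
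\]
\item The last network computes
\[
(y,p,q)\mapsto\big(y,\ G_i(\diag(\rho')\beta(y),p,q)\big).
\]
Since $\diag(\rho')\beta(\pi(x))=\bar\pi\xi'$, the argument of $G_i$ is $E_i\xi'$. By \eqref{eq:decode}, the output is $X_{\rho'}(x)$.
\end{enumerate}
The map in (c) is the composition of a fixed PL map, a diagonal matrix with entries in $(0,1]$, and another fixed PL map. So (a) and (c) have a weight cost bounded independently of $n$ and $\rho$. The phase has depth at least $n$ and weight cost at most
\[
n\big(\nu+\mu^2+(2r+2)\delta^2\big)+C_2,
\]
where $C_2$ does not depend on $n$, $\rho$ or $i$.

\textit{Step 3} \ \textbf{Closing the period.}
Start from the constant vector $\rho^0_u=\mu^{-nM}$, and run the phases $i=1,\dots,M$. The entries of $\rho$ never exceed $1$, so Step 2 applies each time. If $u$ belongs to $m_u\le\varepsilon M$ cuts, its final entry is
\[
\rho_u=\rho^0_u\,\mu^{n(M-m_u)}\delta^{nm_u}\ge\rho^0_u\,(\mu^{1-\varepsilon}\delta^\varepsilon)^{nM}=\rho^0_u,
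\]
by \eqref{eq:balance}. One more diagonal layer, with entries in $(0,1]$, therefore sends $X_\rho(x)$ back to $X_{\rho^0}(x)$.

We have built a network that computes the identity on $S=X_{\rho^0}(|\mathcal K|)$. Its depth is at least $nM$, and its weight cost is at most $nM(\nu+\mu^2+(2r+2)\delta^2)+C_3$, with $C_3$ independent of $n$. Since $S$ is PL homeomorphic to $|\mathcal K|$, the map $f$ factors through $S$ on $\Omega$. Applying Lemma \ref{lem:arcs} and letting $n\to\infty$ gives \eqref{eq:rate}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}

It remains to show that every polyhedron of dimension $r$ has many cuts over a base in $\R^r$.

\begin{lemma}\label{lem:cuts}
Let $K$ be a compact polyhedron of dimension $r\ge1$ and let $M\ge1$. There are a triangulation $\mathcal K$ of $K$, a complex $\mathcal B$ in $\R^r$, a simplicial map $\pi:\mathcal K\to\mathcal B$ and cuts $Z_1,\dots,Z_M$, such that each vertex of $\mathcal B$ belongs to at most $r(r+1)/2$ cuts.
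\end{lemma}

\begin{proof}
\textit{Step 1} \ \textbf{Base point and labels.}
Let $\mathcal K_1$ be the barycentric subdivision of a triangulation of $K$. Give the color $j\in\{0,\dots,r\}$ to the barycenters of the $j$-simplices. The vertices of each simplex of $\mathcal K_1$ have distinct colors. Sending each vertex of color $j$ to the $j$-th vertex of
\[
\Delta=\Big\{t\in[0,1]^{r+1}:\ \sum_{j=0}^rt_j=1\Big\}
\]
defines a map $\pi:K\to\Delta$. It maps each simplex of $\mathcal K_1$ isomorphically onto a face of $\Delta$. We identify the affine hull of $\Delta$ with $\R^r$.

For $x\in K$ and $j\in\supp\pi(x)$, let $\ell_j(x)$ be the vertex of color $j$ of the smallest simplex of $\mathcal K_1$ containing $x$. The point $x$ is determined by $\pi(x)$ and these labels.

\textit{Step 2} \ \textbf{Walls.}
Let $\mathcal B$ be a triangulation of $\Delta$ such that each of the functions
\begin{equation}\label{eq:walls}
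t\mapsto2^{ij}t_j-2^{ik}t_k,\qquad1\le i\le M,\quad0\le j,k\le r,
\end{equation}
is either nonnegative or nonpositive on each simplex. Pulling $\mathcal B$ back to each simplex of $\mathcal K_1$ gives a triangulation $\mathcal K$ of $K$. The map $\pi:\mathcal K\to\mathcal B$ is simplicial, and it is injective on each simplex.

Let $Z_i$ be the set of vertices $u$ of $\mathcal B$ such that
\[
2^{ij}u_j=2^{ik}u_k>0\quad\text{for some }j\ne k .
\]
For given $u$ and $\{j,k\}$, this holds for at most one $i$. So each vertex belongs to at most $r(r+1)/2$ of the sets $Z_i$.

\textit{Step 3} \ \textbf{Ordering the sheets.}
Fix $i$ and a total order on the vertices of $\mathcal K_1$. Let $v$ be a vertex of $\mathcal K$ with $u=\pi(v)\notin Z_i$. The numbers $2^{ij}u_j$, $j\in\supp u$, are distinct. List the labels $\ell_j(v)$ in decreasing order of these numbers, and call the resulting word $\omega(v)$. Distinct vertices above $u$ have distinct words, all of the same length. Let $c_v$ be the rank of $\omega(v)$ among them in the lexicographic order. If $\pi(v)\in Z_i$, let $c_v=0$.

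\textit{Step 4} \ \textbf{The set $Z_i$ is a cut.}
Let $x\neq x'$ be points of $|\mathcal K|_{Z_i}$ with the same image $t$. Write $t=\sum_\alpha\lambda_\alpha u^\alpha$, where all $\lambda_\alpha>0$ and the $u^\alpha$ span a simplex of $\mathcal B$. Then $u^\alpha\notin Z_i$, and
\[
x=\sum_\alpha\lambda_\alpha v_\alpha,\qquad x'=\sum_\alpha\lambda_\alpha v'_\alpha,
\]
where $v_\alpha$ and $v'_\alpha$ are vertices above $u^\alpha$.

List $\supp t$ as $j_1,\dots,j_m$, so that $2^{ij}t_j$ is nonincreasing along the list. A function \eqref{eq:walls} that is nonnegative at $t$ is nonnegative on the whole simplex, because it does not change sign there and $t$ is in the relative interior. Hence $2^{ij}u^\alpha_j$ is also nonincreasing along the list, for each $\alpha$. As $\supp u^\alpha\subset\supp t$, it follows that $\supp u^\alpha=\{j_1,\dots,j_{m_\alpha}\}$ for some $m_\alpha\le m$. Moreover, $\omega(v_\alpha)$ and $\omega(v'_\alpha)$ are the prefixes of length $m_\alpha$ of the words
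\[
\omega=(\ell_{j_1}(x),\dots,\ell_{j_m}(x)),\qquad\omega'=(\ell_{j_1}(x'),\dots,\ell_{j_m}(x')).
\]
These two words differ, since $x\ne x'$. Say that $\omega<\omega'$. Then $c_{v_\alpha}\le c_{v'_\alpha}$ for every $\alpha$. Since $t_{j_m}>0$, some $\alpha$ has $m_\alpha=m$, and for it the inequality is strict. Thus $\langle c,x\rangle<\langle c,x'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound is in Proposition \ref{prop:lower}. Let $r=\rJ(f;\Omega)$. If $r=0$, then $f(\Omega)$ is finite, so $\rB(f;\Omega)\le1$ and \eqref{eq:sandwich} suffices. If $r\ge1$, apply Lemma \ref{lem:cuts} to a compact polyhedron of dimension $r$ containing $f(\Omega)$. For large $M$, Proposition \ref{prop:periodic} applies with $\nu=r$ and $\varepsilon=r(r+1)/(2M)$. Letting $M\to\infty$ gives $\overline R(f;\Omega)\le r+1$.
\end{proof}

\begin{example}
Let $K$ be a graph. The base is an interval, the sheets are the half-edges, and $Z_i$ is a single point. On one side of this point the half-edges are sorted first by their vertex, and on the other side first by their edge. Both drawings are planar, and all the crossings are hidden in the pinch above $Z_i$. With ten positions of the pinch, \eqref{eq:rate} already gives a cost per layer of at most $1+10^{1/9}+0.4<2.7$. For a nonplanar graph, every steady state costs at least $3$.
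\end{example}

\subsection{Proof of Theorem \ref{th:exact}}\label{ss:exact}

\begin{proof}
Statement (i) follows from Theorem \ref{th:main} and Proposition \ref{prop:lower}, since $\rJ(f;\Omega)=r$. We prove (ii).

\textit{Step 1} \ \textbf{Cuts over a base of dimension one.}
The surface $K$ is obtained from finitely many discs by attaching bands along disjoint boundary arcs. After inserting a new disc in the middle of each band, every band joins an old disc to a new one.

Let $N\ge4$. Draw the old discs as disjoint rectangles $[0,1]\times I$ in the plane, and the new discs as disjoint rectangles $[N,N+1]\times I'$, all with integer corners. We place the attaching arcs on the lines $\{1\}\times\R$ and $\{N\}\times\R$, as disjoint unit segments with integer endpoints. Each band is an abstract copy of $[1,N]\times[0,1]$, glued by isometries at its two ends. Divide the rectangles and the bands into unit squares, and each square into two triangles. This gives a complex $\mathcal K$ that is PL homeomorphic to $K$. The first coordinate is a simplicial map onto the path $\mathcal B$ with vertices $0,\dots,N+1$.

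For $2\le i\le N-1$, the set $Z_i=\{i\}$ is a cut. Indeed, $|\mathcal K|_{Z_i}$ is the part of the surface above $[0,i-1]\cup[i+1,N+1]$. It embeds in the plane by drawing each remaining piece of a band horizontally from its attaching arc, and we take for $c$ the second coordinate of this drawing. Proposition \ref{prop:periodic} applies with $\nu=1$ and $\varepsilon=1/(N-2)$. Letting $N\to\infty$ and using Proposition \ref{prop:lower}, we obtain $R^{(0)}(f;\Omega)=2$.

\textit{Step 2} \ \textbf{Every layer folds the surface.}
From now on $K$ is not orientable and $F_\theta$ is the identity on $K$. In particular $s_2(W_m)>0$ for all $m$. Take a triangulation of $K$ adapted to $\theta$, and let $y_m(x)$ be the input of layer $m$, that is, $y_1(x)=x$ and $y_m=\sigma(z_{m-1})$ for $m\geq2$.

Fix a layer $l$. Let $P$ be the orthogonal projection onto the plane spanned by the first two right singular vectors of $W_l$, and set $h=Py_l$. We claim that there are triangles $T,T'$, equal or sharing an edge, points $x\in T$ and $x'\in T'$, and a vector $e$, such that
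\begin{equation}\label{eq:fold}
h(x)=h(x'),\qquad e\wedge(x-x')\ne0 .
\end{equation}
Here $e$ is tangent to $T$, and is parallel to the common edge if $T\ne T'$.

If $h$ is not injective on some triangle, take $T=T'$ to be this triangle. Otherwise, pull back an orientation of the plane to each triangle by $h$. These orientations cannot be coherent, so there are adjacent triangles $T,T'$ whose images lie on the same side of the image of their common edge. Hence $h(x)=h(x')$ for some interior points $x$ of $T$ and $x'$ of $T'$. If $x-x'$ were parallel to the common edge, the two triangles would lie in the same half-plane bounded by the line of that edge, and would overlap. This proves the claim.

\textit{Step 3} \ \textbf{Loss of area at the fold.}
Let $e_m$ be the derivative of $y_m|_T$ in the direction $e$, and let $w_m=y_m(x)-y_m(x')$. For $m<L$ there is a diagonal matrix $D_m$, with entries in $[-1,1]$, such that
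\[
e_{m+1}=D_mW_me_m,\qquad w_{m+1}=D_mW_mw_m .
\]
To see this, consider one coordinate of $z_m$. If it is nonnegative on $T\cup T'$, or nonpositive on $T\cup T'$, take the entry $1$ or $a$ respectively. Otherwise it vanishes on the common edge, so its derivative along $e$ is zero. We then take the difference quotient of $\sigma$ between its values at $x$ and $x'$, or $0$ if these values agree.

Thus each layer $m$ multiplies $|e_m\wedge w_m|$ by at most $v_2(W_m)$. At the layer $l$ we have $Pw_l=0$ by \eqref{eq:fold}, so $|W_lw_l|\le s_3(W_l)|w_l|$. Replacing $e_l$ by its component orthogonal to $w_l$, we see that the factor at this layer is at most $s_1(W_l)s_3(W_l)$. Finally, $W_Le_L=e$ and $W_Lw_L=x-x'$, because $F_\theta$ is the identity on $K$. Dividing by $|e\wedge(x-x')|$ gives
\begin{equation}\label{eq:loss}
\frac{s_3(W_l)}{s_2(W_l)}\,\prod_{m=1}^Lv_2(W_m)\ge1\qquad\text{for every }l .
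\end{equation}

\textit{Step 4} \ \textbf{Conclusion.}
Let $X=J(\theta)-2L$. By \eqref{eq:diss} and \eqref{eq:loss}, for every $l$,
\[
X\ge\sum_{m=1}^Ld_2(W_m)^2+2\log\frac{s_2(W_l)}{s_3(W_l)},
\]
and both terms are nonnegative. If $X\ge\log L$, there is nothing to prove. Otherwise some $l$ satisfies $d_2(W_l)^2\le(\log L)/L$, which is at most $1/4$ for $L\ge9$. For this layer $s_2(W_l)\ge1/2$ and $s_3(W_l)^2\le(\log L)/L$. Hence $X\ge\log(L/(4\log L))$, which is \eqref{eq:log}.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

We have shown that, up to one unit, the cost per layer of a very deep network is the dimension of the image of the map it computes. The embedding obstructions that raise the bottleneck rank determine the steady problem, but a periodic regime removes all but one unit of their cost. The following questions are not settled here.

\subsection{The exact value in general}
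Theorem \ref{th:main} places $\underline R$ and $\overline R$ in an interval of length one. We have not proved that they agree for every $f$, and Theorem \ref{th:exact} computes them only for two classes of retractions. For instance, does the identity of every connected $r$-manifold with nonempty boundary have $R^{(0)}=r$, as it does for $r=2$?

\subsection{The size of the remainder}
For the M\"obius band, $R(f;\Omega,L)-2L$ is $o(L)$ and at least $(1-o(1))\log L$. We do not know its order. In the setting of Theorem \ref{th:exact}(i), we do not know whether the remainder is bounded when $K$ does not embed in $\R^{r+1}$.

\subsection{Constraints on the architecture}
Our networks become wider as $\varepsilon\to0$. It would be interesting to find the cost per layer at a prescribed width. One may also ask whether moving the walls lowers the upper bounds known for convolutional and residual networks \cite{WJ,BA}.

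\appendix
\section{Proof of Proposition \ref{prop:steady}}\label{app}

Let $f=g\circ h$ on $\Omega$, with $h$ taking values in $\R^k$. Since $\Omega$ is bounded, we may translate $h$ so that $h(\Omega)\subset[0,\infty)^k$. Then $(I_k,0,h)$ is a steady state of cost $k$. Hence $V_s\le\rB$.

Conversely, let $(W,b,h)$ be a steady state, with $h$ taking values in $\R^n$, and let $k$ be the integer part of $\|W\|_F^2$. It suffices to show that $\rB(f;\Omega)\le k$. This is clear if $n\le k$, so assume $n>k$. We have
\[
s_{k+1}(W)^2\le\frac{\|W\|_F^2}{k+1}<1 .
\]
Let $S$ be the set of fixed points of $y\mapsto\sigma(Wy+b)$ in a closed cube containing $h(\Omega)$. It is a compact polyhedron, and it contains $h(\Omega)$. Let $P$ be the orthogonal projection onto the span of the first $k$ right singular vectors of $W$. If $y,y'\in S$ and $Py=Py'$, then, as $\sigma$ is $1$-Lipschitz,
\[
|y-y'|\le|W(y-y')|\le s_{k+1}(W)\,|y-y'|,
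\]
so $y=y'$. Thus $P$ is injective on $S$, and its inverse extends to a PL map $\psi$ on the range of $P$, which has dimension $k$. On $\Omega$ we have $f=(g\circ\psi)\circ(P\circ h)$, as required. \qed

\end{document}
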